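\documentclass[12pt,oneside]{amsproc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tors}{Tors}
\newcommand{\ko}{\Bbbk}
\newcommand{\Zo}{\mathbb{Z}}
\newcommand{\Qo}{\mathbb{Q}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Fo}{\mathbb{F}}
\newcommand{\Hr}{\widetilde{H}}

\newcounter{stmcounter}[section]
\newcounter{thcounter}
\renewcommand{\thestmcounter}{\thesection.\arabic{stmcounter}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[thcounter]{Theorem}
\newtheorem{cor}[stmcounter]{Corollary}
\newtheorem{prop}[stmcounter]{Proposition}
\newtheorem{lem}[stmcounter]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[stmcounter]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[stmcounter]{Example}
\newtheorem{con}[stmcounter]{Construction}

\begin{document}

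\title[Orbit spaces via circle quotients]{Orbit spaces of equivariantly formal torus actions via circle quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an equivariantly formal action of $T^{n-1}$ on a closed orientable manifold $X^{2n}$, with isolated fixed points and tangent weights in general position. Ayzenberg and Masuda proved that its orbit space is a homology $(n+1)$-sphere, with acyclic proper faces and an $(n-3)$-acyclic sponge. Their proof rests on the exactness of the Atiyah--Bredon--Franz--Puppe sequence. We give a short proof that uses neither this sequence nor commutative algebra. The torus is divided out one circle at a time, and each step is controlled by the Gysin sequence. The same argument proves their theorem on actions in $j$-general position. It also shows that if $H^{\odd}(X;\Zo)=0$, then both theorems hold over the integers with no assumption on the stabilizers.
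\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

Let $T=T^k$ be a compact torus. We study smooth effective $T$-actions with a finite nonempty fixed point set on a closed connected orientable manifold $X=X^{2n}$. The difference $n-k$ is known as the complexity. The tangent space at a fixed point splits into $n$ invariant planes, which $T$ rotates by nonzero characters. These characters, taken up to sign, are the \emph{weights} at that point.

\begin{defin}[\cite{AM}]
Let $1\leqslant j\leqslant n$. We speak of \emph{$j$-general position} when no $j$ weights at the same fixed point are linearly dependent over $\Qo$. \emph{General position} means $k$-general position.
\end{defin}

Write $X_r$ for the union of the orbits of dimension $\leqslant r$, and put
\[
Q=X/T,\qquad Q_r=X_r/T.
\]
The \emph{faces of rank $r$} are the closures of the components of $Q_r\setminus Q_{r-1}$. A face is \emph{proper} if $r<k$. For an action of complexity one in general position, $Q_{n-2}$ is called the \emph{sponge}.

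Equivariant formality over a ring $R$ means that the Serre spectral sequence of the fibration $X\times_TET\to BT$ collapses at $E_2$ \cite{GKM}. In \cite{AM} the ring is $\Qo$, or it is $\Zo$ and all stabilizers are connected. In both cases equivariant formality is equivalent to the condition $H^{\odd}(X;R)=0$; Lemma~\ref{lemFormal} recalls the proof. Hence the following statement contains the main theorem of Ayzenberg and Masuda \cite[Thm.~1]{AM}.

\begin{thm}\label{thmSphere}
Let $R$ be $\Zo$ or a field. Let $X^{2n}$ be a closed connected orientable manifold with $H^{\odd}(X;R)=0$. Suppose that $T^{n-1}$ acts on $X$ smoothly, effectively and in general position, with a finite nonempty fixed point set. Then, with coefficients in $R$:
\begin{enumerate}
  \item $\Hr^*(F)=0$ for every proper face $F$ of $Q$;
  \item $\Hr^i(Q_{n-2})=0$ for $i\leqslant n-3$;
  \item $\Hr^i(Q)=0$ for $i\neq n+1$, and $H^{n+1}(Q)\cong R$.
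\end{enumerate}
\end{thm}

The topological consequence drawn in \cite{AM} follows in the same way as there.

\begin{cor}[\cite{AM}]
In Theorem~\ref{thmSphere}, let $R=\Zo$, let the stabilizers be connected, and let $X$ be simply connected. Then $Q$ is homeomorphic to $S^{n+1}$.
\end{cor}

\begin{proof}
Every face contains a fixed point (Lemma~\ref{lemFaces}), so $Q$ is a closed topological manifold by \cite[Thm.~2.10]{Ayz}. The map $\pi_1(X)\to\pi_1(Q)$ is onto by \cite[Cor.~II.6.3]{BredBook}. Thus $Q$ is a simply connected integral homology sphere, and the topological Poincar\'e conjecture applies.
\end{proof}

The following earlier results are related to Theorem~\ref{thmSphere}.
\begin{enumerate}
  \item Masuda and Panov \cite{MP} proved that in complexity zero the vanishing of $H^{\odd}(X;\Zo)$ makes $Q$ and all its faces acyclic.
  \item Buchstaber and Terzi\'c \cite{BT} identified the orbit space of the Grassmannian $G_{4,2}$ with $S^5$. Karshon and Tolman \cite{KT} obtained a sphere for every Hamiltonian action of complexity one in general position.
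  \item Wardenski \cite{War} proved items (2) and (3) over $\Zo$ for some actions with disconnected stabilizers. He assumes a local condition on the finite stabilizers, and that $2n=6$ or $2n\geqslant 10$. Theorem~\ref{thmSphere} needs neither restriction.
\end{enumerate}

Our argument works in any complexity. Item (1) of the next theorem contains \cite[Thm.~2]{AM}. Under the conventions of \cite{AM} on coefficients, items (2) and (3) can be found in \cite[Prop.~3.11]{AMS}.

\begin{thm}\label{thmGeneral}
Let $R$ be $\Zo$ or a field. Let $X^{2n}$ be a closed connected orientable manifold with $H^{\odd}(X;R)=0$, carrying a smooth $T$-action in $j$-general position with isolated fixed points. Then, with coefficients in $R$:
\begin{enumerate}
  \item $\Hr^i(Q)=0$ for $i\leqslant j+1$;
  \item $\Hr^i(Q_r)=0$ for $r\geqslant 0$ and $i\leqslant\min(r-1,j+1)$;
  \item $\Hr^*(F)=0$ for every face $F$ of rank $<j$.
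\end{enumerate}
\end{thm}

The proofs in \cite{AM,AMS,War} all use the exactness of the sequence
\[
0\to H^*_T(X)\to H^*_T(X_0)\to H^{*+1}_T(X_1,X_0)\to\cdots\to H^{*+k}_T(X,X_{k-1})\to 0,
\]
due to Atiyah \cite{Atiyah}, Bredon \cite{Bredon} and Franz--Puppe \cite{FP}. That theorem is proved by comparing depths and Krull dimensions of $H^*(BT)$-modules, and over $\Zo$ it restricts the stabilizers. To reach Theorem~\ref{thmSphere} from it, \cite{AM} builds a homology cell structure on the sponge and proves an orientability lemma for rational homology manifolds. It also uses the fact that $Q$ is a topological manifold.

We replace all of this by one induction, which takes place among cell complexes instead of manifolds. Its outcome is the following.

\begin{thm}\label{thmComplex}
Let $X$ be a finite $T$-CW complex, and let $\ko$ be a field with $H^{\odd}(X;\ko)=0$. Then, with coefficients in $\ko$:
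\begin{enumerate}
  \item $H^{\odd}(X^H)=0$ for every subtorus $H\subset T$;
  \item $H^i(Q,Q_r)=0$ for $i\leqslant r$;
  \item $H^i(Q)=0$ whenever $i>0$ and $\dim Q_{i-2}<i$.
\end{enumerate}
\end{thm}

The idea is that any circle $S\subset T$ cuts a $T$-complex into two simpler pieces: a fixed point set, and the quotient of the rest by $S$. If the cohomology of the complex sits in degrees of one parity, then the first piece has the same parity and the second has the opposite one. So the procedure can be repeated until the action becomes trivial.

The single step is classical Smith theory, as used by Conner and Floyd \cite{CF} for orbit spaces of circle actions; see also \cite[Ch.~III]{BredBook}. Theorem~\ref{thmComplex}(1) is well known, compare \cite[Lem.~2.2]{MP}, and item (2) corresponds to \cite[Lem.~3.3]{AM}. For linear actions on spheres, Hughes and Swartz \cite{HS} compute the homology of the orbit space by a deletion--contraction recursion of a similar flavour. Our contribution is a class of complexes which is closed under the step (Definition~\ref{defLevel}), and the induction over this class (Proposition~\ref{propMain}).

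Section~\ref{secCircle} describes the step, and Section~\ref{secInduction} proves Theorem~\ref{thmComplex}. Theorems~\ref{thmGeneral} and~\ref{thmSphere} are deduced in Sections~\ref{secGeneral} and~\ref{secOne} by counting dimensions. Apart from textbook material, the proofs use only Illman's theorem \cite{Illman}: a compact manifold with a smooth action of a compact Lie group is a finite equivariant CW complex. The converse to Theorem~\ref{thmSphere} given in \cite{AM} is not treated here.

\section{Quotients by one circle}\label{secCircle}

In this section and the next, coefficients are taken in a field $\ko$ of characteristic $p\geqslant 0$. A graded vector space \emph{has parity $d$} if it vanishes in all degrees $i\not\equiv d \pmod 2$.

\begin{con}
By a \emph{complex} we mean a finite $T$-CW complex $Y$ with a $T$-fixed base point $*$. It is built from $*$ by attaching cells $\sigma=D^m\times T/T_\sigma$, where $T_\sigma\subset T$ is a closed subgroup. We call $\sigma$ an \emph{$m$-cell of rank $\dim T/T_\sigma$}. It projects to an ordinary $m$-cell of $Y/T$.

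Since $T$ is commutative, the fixed point set $Y^K$ of any closed subgroup $K$ is a subcomplex. So is the union $Y_r$ of $*$ and all cells of rank $\leqslant r$. In particular, $Y_r=*$ for $r<0$. Dividing $T$ by the kernel of the action changes neither the ranks nor the orbit space, so we may make the action effective whenever convenient.
\end{con}

Let $S\subset T$ be a circle, and let $t\in H^2(BS)$ be the standard generator. For a pair of complexes $(Y,A)$ there is the Gysin sequence
\[
\cdots\to H^{i-2}_S(Y,A)\stackrel{t}{\to}H^i_S(Y,A)\to H^i(Y,A)\to H^{i-1}_S(Y,A)\stackrel{t}{\to}H^{i+1}_S(Y,A)\to\cdots.
\]
We need two of its consequences.
\begin{itemize}
  \item[(G1)] If one of $H^*_S(Y,A)$ and $H^*(Y,A)$ vanishes in degrees $<e$, then so does the other, and $H^i_S(Y,A)\to H^i(Y,A)$ is bijective for $i\leqslant e$.
  \item[(G2)] $H^*(Y,A)$ has parity $d$ if and only if $H^*_S(Y,A)$ has parity $d$ and $t$ acts on it injectively.
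\end{itemize}
For (G1), note that $H^i_S\to H^i$ is bijective up to and including the first degree in which $H^*_S$ is nonzero. For (G2), suppose that $H^i=0$ for all $i\not\equiv d$. For such $i$ the map $t$ is injective on $H^{i-1}_S$ and sends $H^{i-2}_S$ onto $H^i_S$, so $H^i_S=0$ by induction on $i$. Conversely, if $t$ is injective, then $H^*_S\to H^*$ is onto.

\begin{con}\label{conSplit}
Put $C=S$ if $p=0$. If $p>0$, let $C\subset S$ be the subgroup of order $p$. Define
\[
Y'=Y^C,\qquad Y''=(Y/Y')/S.
\]
Thus $Y''$ is obtained by collapsing $Y'$ to the base point and passing to $S$-orbits. It is again a complex, with one cell $D^m\times T/T_\sigma S$ for each cell $D^m\times T/T_\sigma$ of $Y$ outside $Y'$. Its orbit space is $(Y/T)/(Y'/T)$.

For a cell $\sigma$ outside $Y'$, the group $S\cap T_\sigma$ does not contain $C$. Hence it is finite, and its order is invertible in $\ko$. This has two consequences. First, \emph{the rank of $\sigma$ drops by exactly one in $Y''$}. Second, the bundle $(T/T_\sigma)\times_SES\to T/T_\sigma S$ has the $\ko$-acyclic fiber $B(S\cap T_\sigma)$. Adding one cell at a time, we see that the natural map
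\begin{equation}\label{eqBorel}
\Hr^*(Y'')\to H^*_S(Y,Y')
\end{equation}
is an isomorphism.
\end{con}

\begin{lem}\label{lemParity}
If $\Hr^*(Y)$ has parity $d$, then $\Hr^*(Y')$ has parity $d$ and $\Hr^*(Y'')$ has parity $d+1$. Moreover, there are exact sequences
\begin{equation}\label{eqShort}
0\to \Hr^i_S(Y)\to\Hr^i_S(Y')\to\Hr^{i+1}(Y'')\to 0.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eqBorel}, $H^*_S(Y,Y')$ vanishes in high degrees, so it is killed by a power of $t$. By (G2), $t$ is injective on $\Hr^*_S(Y)$. Hence the map $H^*_S(Y,Y')\to\Hr^*_S(Y)$ is zero, and the sequence of the pair breaks into the sequences \eqref{eqShort}.

Next, $t$ is injective on $\Hr^*_S(Y')$. Indeed, it is injective on $\Hr^*_C(Y')=\Hr^*(Y')\otimes H^*(BC)$, which settles the case $p=0$. For $p>0$, the circle bundle $Y'\times_CES\to Y'\times_SES$ has Euler class $pt=0$, so $\Hr^*_S(Y')$ embeds in $\Hr^*_C(Y')$.

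In high degrees $\Hr^*_S(Y')$ agrees with $\Hr^*_S(Y)$, which has parity $d$. Since $t$ is injective, $\Hr^*_S(Y')$ has parity $d$ in all degrees. Now (G2) gives the claim for $Y'$, and \eqref{eqShort} gives the claim for $Y''$.
\end{proof}

Besides the parity, we keep track of a lower bound on the degrees.

\begin{defin}\label{defLevel}
A complex $Y$ \emph{has level $d$} if $\Hr^*(Y)$ has parity $d$ and $\Hr^i(Y^T)=0$ for $i<d$.
\end{defin}

\begin{ex}
Let $T=S$ act by scalars on $Y=\Co^m\cup\{\infty\}$, with base point $\infty$. Then $Y$ and $Y'=S^0$ have level $0$. The complex $Y''=\Sigma(\Co P^{m-1}_+)$ has reduced cohomology in degrees $1,3,\ldots,2m-1$, so it has level $1$.
\end{ex}

\begin{lem}\label{lemLevel}
Let $Y$ have level $d$. Then:
\begin{enumerate}
  \item $Y'$ has level $d$, and so does $Y^H$ for every subtorus $H\subset T$;
  \item $\Hr^i(Y)=0$ for $i<d$;
  \item $Y''$ has level $d+1$.
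\end{enumerate}
\end{lem}

\begin{proof}
The claim about $Y'$ follows from Lemma~\ref{lemParity}, because $(Y')^T=Y^T$.

We prove the rest of (1), and also (2), by induction on the number of cells. Make the action effective, so that $Y'\neq Y$ for every choice of the circle. If $H$ is nontrivial, choose $S\subset H$. Then $Y^H=(Y')^H$ has level $d$ by induction. If $T$ is trivial, (2) holds by definition. Otherwise choose any $S$. By induction, $\Hr^*(Y')$ vanishes in degrees $<d$. The same is then true of $\Hr^*_S(Y')$ by (G1), of $\Hr^*_S(Y)$ by \eqref{eqShort}, and of $\Hr^*(Y)$ by (G1) again.

(3) The parity is given by Lemma~\ref{lemParity}, so it remains to examine $(Y'')^T$. Let $Z$ be any complex of level $d$. By (1), (2) and (G1), $\Hr^*_S(Z')$ vanishes in degrees $<d$. Hence \eqref{eqShort} gives
\begin{equation}\label{eqLow}
\Hr^i(Z'')=0\quad\text{for } i\leqslant d.
\end{equation}
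The cells of $(Y'')^T$ come from the cells of rank one in $Y$ outside $Y'$. Such a cell $\sigma$ lies in $Y^H$ for exactly one subtorus $H$ of codimension one, namely the identity component of $T_\sigma$. Conversely, for $H$ of codimension one, every cell of $Y^H$ outside $Y'$ has rank one. Therefore
\[
(Y'')^T=\bigvee\nolimits_H\,(Y^H)'',
\]
a finite wedge over subtori of codimension one. By (1), we may apply \eqref{eqLow} to each $Z=Y^H$. So $\Hr^i((Y'')^T)=0$ for $i\leqslant d$.
\end{proof}

\section{Acyclicity of orbit spaces}\label{secInduction}

Theorem~\ref{thmComplex} is essentially the case $d=0$ of the following statement.

\begin{prop}\label{propMain}
Let $Y$ be a complex of level $d$. Then:
\begin{enumerate}
  \item $H^i(Y/T,Y_r/T)=0$ for all integers $r$ and all $i\leqslant d+r$;
  \item the map $\Hr^i(Y/T)\to\Hr^i(Y)$ is bijective for $i\leqslant d+1$;
  \item if $i>d$ and $Y$ has no $i$-cells of rank $\leqslant i-d-2$, then $\Hr^i(Y/T)=0$.
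\end{enumerate}
\end{prop}

\begin{proof}
We use induction on the sum of the ranks of all cells, for all $T$ and $d$ at once.

If the sum is zero, then $Y=Y^T=Y/T$, and (2) is trivial. Item (1) is trivial for $r\geqslant 0$, and for $r<0$ it holds by the definition of level. Item (3) holds by parity for $i=d+1$. For $i\geqslant d+2$ its hypothesis says that there are no $i$-cells at all.

If the sum is positive, make the action effective and choose any circle $S\subset T$. Then $Y'\neq Y$, so the sum of ranks is smaller for both $Y'$ and $Y''$. By Lemma~\ref{lemLevel} and induction, the proposition holds for $Y'$ with level $d$ and for $Y''$ with level $d+1$.

(1) Since ranks drop by one in $Y''$, there is an exact sequence
\[
H^i(Y''/T,Y''_{r-1}/T)\to H^i(Y/T,Y_r/T)\to H^i(Y'/T,Y'_r/T).
\]
Both outer terms vanish for $i\leqslant d+r=(d+1)+(r-1)$.

(2) Compare the long exact sequences of the pairs $(Y/T,Y'/T)$ and $(Y,Y')$. The map between the relative groups is the composition
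\[
H^i(Y/T,Y'/T)=\Hr^i(Y''/T)\to\Hr^i(Y'')\cong H^i_S(Y,Y')\to H^i(Y,Y').
\]
For $i\leqslant d+1$, the first arrow is bijective by induction, and the last is bijective by \eqref{eqLow} and (G1). The map $\Hr^i(Y'/T)\to\Hr^i(Y')$ is bijective in the same range, by induction. By the five lemma, $\Hr^i(Y/T)\to\Hr^i(Y)$ is bijective for $i\leqslant d$ and injective for $i=d+1$. In the latter degree the target is zero by parity.

(3) For $i=d+1$ this follows from (2) and parity. Let $i>d+1$. The subcomplex $Y'$ has no $i$-cells of rank $\leqslant i-d-2$, and $Y''$ has no $i$-cells of rank $\leqslant i-(d+1)-2$. By induction, both outer terms of the exact sequence
\[
\Hr^i(Y''/T)\to\Hr^i(Y/T)\to\Hr^i(Y'/T)
\]
are zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmComplex}]
Adding a disjoint base point to $X$ gives a complex of level $0$. Apply Lemma~\ref{lemLevel}(1) and items (1) and (3) of Proposition~\ref{propMain}. For the last of these, note that $\dim Q_{i-2}<i$ excludes $i$-cells of rank $\leqslant i-2$.
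\end{proof}

\section{Actions in $j$-general position}\label{secGeneral}

From now on $X=X^{2n}$ is a closed connected orientable manifold with a smooth $T$-action whose fixed points are isolated. By \cite{Illman}, we may fix a finite $T$-CW structure on $X$. The first lemma is standard, compare \cite[Lem.~2.1]{MP} and \cite{FP}. It serves only to match our hypothesis with that of \cite{AM}.

\begin{lem}\label{lemFormal}
Let $R=\Qo$, or let $R=\Zo$ and all stabilizers be connected. The action is equivariantly formal over $R$ if and only if $H^{\odd}(X;R)=0$.
\end{lem}

\begin{proof}
If $H^{\odd}(X)=0$, the spectral sequence collapses by parity. Conversely, suppose that it collapses. A primitive character of $T$, viewed in $H^2(BT)$, is one of a set of polynomial generators of $H^*(BT)$. So it acts injectively on $E_\infty=H^*(BT)\otimes H^*(X)$, and hence on $H^*_T(X)$.

For a cell $\sigma$ of positive rank, some primitive character is trivial on the identity component of $T_\sigma$. By the assumption on $R$, this character kills $H^*_T(T/T_\sigma)=H^*(BT_\sigma)$. Therefore a product of primitive characters kills $H^*_T(X,X^T)$, and $H^*_T(X)$ embeds in $H^*_T(X^T)$. The latter has no odd part. Since $H^*_T(X)\to H^*(X)$ is onto, $H^*(X)$ has none either.
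\end{proof}

The next lemma is the only place where the weights are used.

\begin{lem}\label{lemFaces}
Let the action be in $j$-general position, and let $H^{\odd}(X;\ko)=0$ for a field $\ko$.
\begin{enumerate}
  \item Every face of rank $r$ has the form $N/T$, where $N$ is a component of $X^H$ for a subtorus $H$ of codimension $r$.
  \item Every component $N$ of $X^H$, for any subtorus $H$, satisfies $H^{\odd}(N;\ko)=0$ and contains a $T$-fixed point.
  \item $\dim Q_r\leqslant r$ for $0\leqslant r<j$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $N$ run over the components of the sets $X^H$, with $H$ of codimension $r$, that are not contained in $X_{r-1}$. Then $X_r\setminus X_{r-1}$ is the disjoint union of the finitely many relatively closed invariant sets $N\setminus X_{r-1}$. The intersection $N\cap X_{r-1}$ is a finite union of fixed point sets of subtori that act nontrivially on the manifold $N$. These have codimension $\geqslant 2$, so $N\setminus X_{r-1}$ is connected and dense in $N$.

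(2) The first claim follows from Theorem~\ref{thmComplex}(1). Cells of positive rank contribute zero to the Euler characteristic, so $\chi(N^T)=\chi(N)>0$.

(3) Let $H$ have codimension $r<j$, let $N$ be a component of $X^H$, and take $x\in N^T$. The tangent space to $N$ at $x$ is the sum of the planes whose weights are trivial on $H$. These weights lie in a lattice of rank $r$, while any $r+1$ weights at $x$ are independent. So there are at most $r$ of them, and $\dim N\leqslant 2r$. An open $m$-cell of rank $r$ is a manifold of dimension $m+r$ contained in such an $N$. Hence $m\leqslant r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmGeneral}]
First let $R$ be a field.

(1) The space $Q$ is connected. For $0<i\leqslant j+1$, Lemma~\ref{lemFaces}(3) gives $\dim Q_{i-2}<i$. So $H^i(Q)=0$ by Theorem~\ref{thmComplex}(3).

(2) By Theorem~\ref{thmComplex}(2), the map $\Hr^i(Q)\to\Hr^i(Q_r)$ is onto for $i\leqslant r-1$. Now use (1).

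(3) Write $F=N/T$ as in Lemma~\ref{lemFaces}. The subcomplex $N$ is connected, and $H^{\odd}(N)=0$. All its cells have rank $<j$, so it has no $m$-cells of rank $<m$. Thus Theorem~\ref{thmComplex}(3) applies to $N$ for every $i>0$.

Now let $R=\Zo$. By universal coefficients and Poincar\'e duality,
\[
\Tors H^{2i}(X)\cong\Tors H_{2i-1}(X)\cong\Tors H^{2n-2i+1}(X)=0.
\]
Hence $H^{\odd}(X;\Fo_p)=0$ for every prime $p$, and the conclusions hold over every $\Fo_p$. For a finite CW complex $W$, the group $\Hr^i(W;\Zo)$ is finitely generated, and $\Hr^i(W;\Zo)\otimes\Fo_p$ embeds in $\Hr^i(W;\Fo_p)$. So vanishing over every $\Fo_p$ implies vanishing over $\Zo$.
\end{proof}

\section{Actions of complexity one}\label{secOne}

\begin{proof}[Proof of Theorem~\ref{thmSphere}]
We have $n\geqslant 2$, since the fixed point set is finite. Theorem~\ref{thmGeneral} with $j=n-1$ gives items (1) and (2), and shows that $\Hr^i(Q)=0$ for $i\leqslant n$. It remains to compute $H^i(Q)$ for $i\geqslant n+1$.

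Let $B\subset X$ be the subcomplex of nonfree orbits. Each element $g\neq 1$ of $T$ acts nontrivially and preserves both an orientation and an invariant Riemannian metric. So its fixed point set has codimension $\geqslant 2$. There are finitely many stabilizers, and hence $B$ is a finite union of closed submanifolds of codimension $\geqslant 2$. It follows that $U=(X\setminus B)/T$ is a nonempty connected smooth $(n+1)$-manifold. Orientations of $X$ and $T$ determine an orientation of $U$.

An $m$-cell of rank $n-1$ in $B$ satisfies $m+(n-1)\leqslant 2n-2$. An $m$-cell of smaller rank satisfies $m\leqslant n-2$, by Lemma~\ref{lemFaces}(3) (with $\ko=\Qo$ if $R=\Zo$). Thus $\dim B/T\leqslant n-1$. For $i\geqslant n+1$ we obtain
\[
H^i(Q)\cong H^i(Q,B/T)\cong H^i_c(U).
\]
The last group is isomorphic to $R$ for $i=n+1$ and is zero for $i>n+1$.
\end{proof}

\end{document}
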